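\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Survival probabilities of AR(2) processes:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n=a_1X_{n-1}+a_2X_{n-2}+Y_n$ with i.i.d.\ innovations $Y_n$. Baumgarten
determined for which $(a_1,a_2)$ the probability that $X$ stays nonpositive up
to time $N$ is of polynomial order, is smaller than any power of $N$, or has a
positive limit. We give a short and elementary proof of this classification.
It needs weaker assumptions on $Y_1$, and it improves the rates
$N^{-1/2+o(1)}$ and $\exp(-\lambda N/\log N)$ to $N^{-1/2}$ and
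$\exp(-\lambda N)$.
\end{abstract}

\section{Introduction}
Let $Y_1,Y_2,\dots$ be i.i.d.\ random variables that are not a.s.\ constant.
Given $(a_1,a_2)\in\mathbb{R}^2$, the AR(2) process with these innovations is
\[
 X_n=a_1X_{n-1}+a_2X_{n-2}+Y_n\quad(n\ge1),\qquad X_n=0\quad(n\le0).
\]
Its survival probabilities are
\[
 p_N(x):=\PP(X_1\le x,\dots,X_N\le x),\qquad p_N:=p_N(0).
\]
\citet{B} classified the behaviour of $p_N$ as $N\to\infty$ for all
$(a_1,a_2)$. His proof distinguishes many ranges of parameters. It uses
approximation by finitely dependent sequences, Fourier inversion, the theorem of
\citet{NK} on AR(1) processes, a bootstrap based on association, and Slepian's
inequality. The purpose of this note is to prove his four main theorems without
these tools.

Several later articles overlap with parts of the classification. \citet{DDY}
treat autoregressive processes of every order with Gaussian innovations.
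Exponential rates are studied by \citet{AMZ} and, for AR(1) processes, by
\citet{HKW}. In the polynomial case $X$ is typically an integrated AR(1)
process. For such processes, \citet{GLL} obtain exact asymptotics by means of a
harmonic function and strong approximation, assuming a moment of order greater
than two and a positivity condition. A softer method, due to \citet{AGP} and
\citet{LS}, relates survival to the expected maximum of a process with
stationary increments. For unbounded increments, their general results give a
lower bound with an additional loss, or asymptotics for an integral over
negative barriers. We start from this method and show that it gives the exact
order of $p_N$ under a second moment. Other borrowed ideas are credited where
they are used.

Besides textbook facts such as the central limit theorem and Doob's $L^2$
inequality, we use only one result without proof. Let $S_n:=Y_1+\dots+Y_n$, and
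let $q_N(x)$ and $q_N=q_N(0)$ be the survival probabilities of $S$. If
$\EE Y_1=0$ and $\EE Y_1^2<\infty$, then
\begin{equation}\label{eq:rw}
 q_N\sim cN^{-1/2}\quad\text{for some }c\in(0,\infty),
\end{equation}
see Sections XII.7 and XVIII.5 of \citet{F}.

We write $f\precsim g$ if $f/g$ is eventually bounded, $f\asymp g$ if also
$g\precsim f$, and $f\sim g$ if $f/g\to1$. As usual, $x^\pm=\max\{\pm x,0\}$.
Numbered statements of \citet{B} refer to the arXiv version of July 2012.

The results are stated next. Section~\ref{sec:ar} collects the algebra that we
need. Sections~\ref{sec:exp}, \ref{sec:poly} and \ref{sec:pos} deal with
exponential decay, polynomial decay and the positive limit, and can be read in
any order.

\subsection{Main results}
The three regions of \citet{B} are
\begin{align*}
 C&:=\{a_1\ge2,\ a_1^2+4a_2>0\}\cup\{a_1>2,\ a_1^2+4a_2=0\}\\
  &\qquad\cup\{0\le a_1<2,\ a_1+a_2>1\},\\
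 P&:=\{a_1+a_2=1,\ \abs{a_2}\le1\},\qquad E:=\mathbb{R}^2\setminus(C\cup P).
\end{align*}
Each theorem below implies the theorem with the same number in that article.

\begin{thm}\label{thm:P}
Let $(a_1,a_2)\in P\setminus\{(2,-1)\}$, $\EE Y_1=0$ and $\EE Y_1^2<\infty$. If
$\abs{a_2}<1$, then $p_N\asymp N^{-1/2}$. If $a_2=1$, then $p_N\sim cN^{-1}$ for
some $c>0$.
\end{thm}

For $\abs{a_2}<1$, the original statement is $p_N=N^{-1/2+o(1)}$ when
$\EE\exp(\abs{Y_1}^\alpha)<\infty$ for some $\alpha>0$. That a finite variance
should suffice is suggested after Corollary~4.5 of \citet{B}.

\begin{thm}\label{thm:E}
Let $(a_1,a_2)\in E$, $\PP(Y_1>0)>0$ and $\EE\abs{Y_1}^\alpha<\infty$ for some
$\alpha>0$. Then $p_N\precsim e^{-\lambda N}$ for some $\lambda>0$.
\end{thm}

The original bound is $\exp(-\lambda N/\log N)$. It requires
$\EE\exp(\abs{Y_1}^\alpha)<\infty$ and a characteristic function that vanishes
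at infinity, which excludes discrete innovations.

\begin{thm}\label{thm:C}
Let $(a_1,a_2)\in C$, $\PP(Y_1<0)>0$ and $\EE\log(1+Y_1^+)<\infty$. Then
$\PP(\sup_{n\ge1}X_n\le x)=\lim_{N\to\infty}p_N(x)>0$ for every $x\ge0$.
\end{thm}

The logarithmic moment is finite under the original assumption that
$\PP(Y_1\ge x)\precsim(\log x)^{-\alpha}$ for some $\alpha>1$.

\begin{thm}\label{thm:G}
For centered Gaussian innovations,
\begin{enumerate}
 \item $\lim_N p_N>0$ if and only if $(a_1,a_2)\in C$;
 \item $p_N\sim cN^{-1}$ with $c>0$ if and only if $(a_1,a_2)=(0,1)$, and
 $p_N\asymp N^{-1/4}$ if and only if $(a_1,a_2)=(2,-1)$;
 \item $p_N=N^{-1/2+o(1)}$ if and only if $(a_1,a_2)\in P$ and $\abs{a_2}<1$,
 and then $p_N\asymp N^{-1/2}$;
 \item $p_N\precsim e^{-\lambda N}$ with $\lambda>0$ if and only if
 $(a_1,a_2)\in E$.
\end{enumerate}
\end{thm}

Baumgarten quotes the case $(2,-1)$ from \citet{DDG}. For completeness,
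Section~\ref{sec:irw} contains their argument, which is short in the Gaussian
case.

\section{Autoregressive processes and their roots}\label{sec:ar}
Let $r,s$ be the roots of $z^2-a_1z-a_2$, so that $a_1=r+s$ and $a_2=-rs$. Real
roots are labelled so that $s\le r$. The recursion can be written as
$X_n-sX_{n-1}=r(X_{n-1}-sX_{n-2})+Y_n$, and likewise with $r$ and $s$
exchanged. Hence
\begin{equation}\label{eq:WZ}
\begin{aligned}
 W_n&:=X_n-sX_{n-1}=\sum_{k=1}^n r^{n-k}Y_k,\\
 Z_n&:=X_n-rX_{n-1}=\sum_{k=1}^n s^{n-k}Y_k.
\end{aligned}
\end{equation}
Solving for $X$ gives
\[
 X_n=\sum_{k=1}^n c_{n-k}Y_k,\qquad c_n:=\sum_{j=0}^n r^{n-j}s^j.
\]
Here $c_{-1}=0$, $c_0=1$ and $c_n=a_1c_{n-1}+a_2c_{n-2}$ for $n\ge1$.

In terms of the roots, the regions are
\begin{equation}\label{eq:regions}
 C=\{r,s\text{ real},\ \abs s\le r,\ r>1\},\qquad
 P=\{r,s\text{ real},\ \abs s\le r=1\}.
\end{equation}
For $P$ this follows from $1-a_1-a_2=(1-r)(1-s)$. For $C$, note that real roots
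satisfy $\abs s\le r$ exactly when $a_1\ge0$. If $0\le a_1<2$, at most one root
lies in $[1,\infty)$, so a root exceeds $1$ exactly when $1-a_1-a_2<0$. If
$a_1\ge2$ and the roots are real, then $r>1$ unless $(a_1,a_2)=(2,-1)$.

\section{Exponential decay}\label{sec:exp}
In this section $Y_1$ satisfies the assumptions of Theorem~\ref{thm:E}. We may
take $\alpha\le1$, so that $(x+y)^\alpha\le x^\alpha+y^\alpha$ for $x,y\ge0$.

We will see that survival on $E$ has one of two consequences. Either a moving
average with nonnegative, geometrically small weights stays nonpositive, or
$\abs{Z_N}$ is at most $\abs{W_N}$ although $Z$ grows at the larger rate. We
need one lemma for each case. The first extends the AR(1) bound of \citet{NK}
at the barrier $0$. Its proof is a drift argument of Foster--Lyapunov type.

\begin{lemma}\label{lem:drift}
Let $w_0=1$ and $0\le w_j\le K\rho^j$ for all $j$, where $\rho\in(0,1)$. Then
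the probability of
\[
 A_N:=\Big\{\sum_{k=1}^n w_{n-k}Y_k\le0\text{ for }n=1,\dots,N\Big\}
\]
decays at least exponentially in $N$.
\end{lemma}

\begin{proof}
Multiplying the innovations by a positive constant does not change $A_N$, so we
may assume that $\kappa:=\PP(Y_1\ge K)>0$. Set
\[
 \theta:=\rho^\alpha,\qquad \mu:=\frac{\EE\abs{Y_1}^\alpha}{1-\theta},\qquad
 V_n:=\sum_{k=1}^n\theta^{n-k}\abs{Y_k}^\alpha,
\]
and fix $m$ with $(\mu+2)\theta^m\le1/2$. If $Y_{n+1},\dots,Y_{n+m}\ge K$, then
$A_{n+m}$ can only occur if $K\le K\rho^m\sum_{k=1}^n\rho^{n-k}\abs{Y_k}$, which
implies $1\le\theta^mV_n$. With $\mathcal F_n:=\sigma(Y_1,\dots,Y_n)$, we thus
have
\[
 \PP(A_{n+m}\mid\mathcal F_n)\le1-\kappa^m+\kappa^m\theta^mV_n,\qquad
 \EE[V_{n+m}\mid\mathcal F_n]\le\theta^mV_n+\mu.
\]
Multiply the first inequality by $L:=(\mu+1)\kappa^{-m}$ and add the second.
Since $A_{n+m}\subseteq A_n\in\mathcal F_n$,
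\[
 \EE[(L+V_{n+m})1_{A_{n+m}}\mid\mathcal F_n]
 \le(L-1+V_n/2)1_{A_n}\le\gamma(L+V_n)1_{A_n},
\]
where $\gamma:=\max\{1-1/L,1/2\}<1$. As $V_0=0$, iteration gives
$\PP(A_{jm})\le\gamma^j$.
\end{proof}

The second lemma is a small ball estimate that needs no density. We use
Kolmogorov's device of extracting a coin toss from an arbitrary law, see
\citet{AGKW}.

\begin{lemma}\label{lem:ball}
If $s$ is real and $1<t<\abs s$, then $\PP(\abs{Z_N}\le t^N)$ decays at least
exponentially in $N$.
\end{lemma}

\begin{proof}
Since $Y_1$ is not constant, $\kappa:=\PP(d\le\abs{Y_1-Y_2}\le2d)>0$ for some
$d>0$. Fix an integer $m$ with $\abs s^m\ge5$ and $\beta\in(0,1)$ with
$\abs s^\beta>t$. Let $J$ be the set of multiples of $m$ in $[\beta N,N)$.

Generate each innovation in $Z_N=\sum_{j=0}^{N-1}s^jY_{N-j}$ by drawing two
independent copies of $Y_1$ and selecting one with a fair coin. Call $j\in J$
good if the distance between the two candidates for $Y_{N-j}$ lies in $[d,2d]$.
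The number $\nu$ of good indices is binomial with parameters $\#J$ and $\kappa$.

Condition on all candidates and on all coins except those with good indices.
Consider two outcomes of the remaining $\nu$ coins, and let $j$ be the largest
index at which they differ. The two values of $Z_N$ differ by at least
\[
 d\abs s^j-2d\abs s^j(5^{-1}+5^{-2}+\cdots)=d\abs s^j/2\ge d\abs s^{\beta N}/2,
\]
which exceeds $2t^N$ for large $N$. Thus at most one of the $2^\nu$ outcomes
gives $\abs{Z_N}\le t^N$, and
$\PP(\abs{Z_N}\le t^N)\le\EE2^{-\nu}=(1-\kappa/2)^{\#J}$. Finally,
$\#J\sim(1-\beta)N/m$.
\end{proof}

The algebraic reductions in the first two cases below are those of
Propositions~3.16 and~3.14 of \citet{B}; see also Section~3 of \citet{DDY}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
\textbf{Case 1: $a_2\le0$.} Suppose that there is a first index $\ell\ge1$ with
$c_\ell\le0$. With $Y_k:=0$ for $k\le0$, substituting the recursion $\ell$ times
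gives
\[
 X_n=\sum_{j=0}^{\ell-1}c_jY_{n-j}+c_\ell X_{n-\ell}+a_2c_{\ell-1}X_{n-\ell-1}.
\]
If $X_1,\dots,X_N\le0$, the last two terms are nonnegative for $n\le N$, so the
sum is nonpositive. Lemma~\ref{lem:drift} applies with $w_j=c_j1_{\{j<\ell\}}$.

Suppose instead that $c_j>0$ for all $j\ge0$. Roots $Re^{\pm i\varphi}$ with
$R>0$ and $0<\varphi<\pi$ would give $c_j=R^j\sin((j+1)\varphi)/\sin\varphi$,
which is not always positive. So the roots are real. From $r+s=c_1>0$ and
$rs\ge0$ we get $0\le s\le r$, and then $r<1$ by \eqref{eq:regions}. As
$c_j\le(j+1)r^j$, Lemma~\ref{lem:drift} applies with $w_j=c_j$.

In the remaining cases $a_2>0$, that is, $s<0<r$.

\textbf{Case 2: $s<0<r<1$.} If $X$ stays nonpositive, so does
$W_n=X_n+\abs sX_{n-1}$. By \eqref{eq:WZ}, Lemma~\ref{lem:drift} applies with
$w_j=r^j$.

\textbf{Case 3: $s<0$ and $r\ge1$.} Here $\abs s>r$ by \eqref{eq:regions}. If
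$X_{N-1},X_N\le0$, then
\[
 \abs{Z_N}\le\abs{X_N}+r\abs{X_{N-1}}\le\abs{X_N}+\abs s\abs{X_{N-1}}=\abs{W_N}.
\]
For $t\in(r,\abs s)$, it follows that
$p_N\le\PP(\abs{Z_N}\le t^N)+\PP(\abs{W_N}>t^N)$. The first term is
exponentially small by Lemma~\ref{lem:ball}. By Markov's inequality, the second
is at most $N(r/t)^{\alpha N}\EE\abs{Y_1}^\alpha$.
\end{proof}

\section{Polynomial decay}\label{sec:poly}
In this section $\EE Y_1=0$, $\EE Y_1^2<\infty$ and $(a_1,a_2)\in P$, so that
$r=1$ and $s=-a_2$. We write $X'$ for the copy of $X$ driven by $Y_2,Y_3,\dots$
Then
\begin{equation}\label{eq:first}
 S_n=X_n-sX_{n-1},\qquad X_{n+1}=c_nY_1+X_n'\qquad(n\ge0).
\end{equation}

\subsection{Integrated AR(1) processes}
Let $\abs s<1$ and $b:=1-\abs s$. Then $c_n=1+s+\dots+s^n\in[b,1/b]$ for
$n\ge0$. We begin with two standard remarks on the barrier; compare the end of
Section~2 and Lemma~4.4 in \citet{B}.

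Choose $\delta>0$ with $\PP(Y_1\le-\delta)>0$. By \eqref{eq:first},
$p_N(x)\ge p_{N+1}(x)\ge\PP(Y_1\le-\delta)\,p_N(x+b\delta)$ for $x\ge0$.
Iterating this, we get
\begin{equation}\label{eq:barrier}
 p_N(x)\asymp p_N\quad\text{for each fixed }x\ge0.
\end{equation}
In particular, $s=0$ and \eqref{eq:rw} give $q_N(1)\precsim N^{-1/2}$. Let
$\tau_k:=\inf\{n:S_n>k\}$. The strong Markov property yields
$\EE[\tau_{k+1}\wedge N]\le\EE[\tau_k\wedge N]+\EE[\tau_1\wedge N]$, so that
$Nq_N(k)\le\EE[\tau_k\wedge N]\le k\sum_{n=0}^{N-1}q_n(1)$ for integers $k\ge1$.
Hence there is a constant $K$ with
\begin{equation}\label{eq:uniform}
 q_N(x)\le K(1+x)N^{-1/2}\quad\text{for all }x\ge0,\ N\ge1.
\end{equation}

Next we make the increments of $X$ stationary. Let $U_0$ be independent of the
innovations and distributed as $\sum_{j\ge0}s^jY_{j+1}$, and let
$U_n:=sU_{n-1}+Y_n$. This sequence is stationary and centered, with finite
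positive variance. Its sums $T_n:=U_1+\dots+U_n$, with $T_0=0$, satisfy
\begin{equation}\label{eq:T}
 (1-s)T_n=S_n+s(U_0-U_n),\qquad T_{n+1}=c_nU_1+X_n'.
\end{equation}
The first identity follows by summing the recursion, and the second by summing
$U_{i+1}=s^iU_1+\sum_{k=1}^is^{i-k}Y_{k+1}$ over $0\le i\le n$. The next lemma is
the expected maximum argument of \citet{AGP} and \citet[Lemma~2.1]{LS}.

\begin{lemma}\label{lem:max}
Let $G_N:=\max\{T_1,\dots,T_{N+1}\}$ and $d_N:=\EE G_N^-$. Then
$d_N\asymp N^{-1/2}$.
\end{lemma}

\begin{proof}
Let $m_N:=\EE\max\{T_0,\dots,T_N\}$. Then $\EE G_N^+=m_{N+1}$, while
$\EE G_N=\EE U_1+m_N=m_N$ by stationarity. Thus $d_N=m_{N+1}-m_N$. By
\eqref{eq:T},
\[
 \EE S_N^+-2\EE\abs{U_0}\le(1-s)m_N
 \le\EE\max_{n\le N}\abs{S_n}+2\big((N+1)\EE U_0^2\big)^{1/2}.
\]
The central limit theorem and Doob's inequality now give constants $k_1,k_2>0$
with $k_1\sqrt N\le m_N\le k_2\sqrt N$ for large $N$. Fix an integer $L$ with
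$k_1\sqrt L\ge k_2+1$. Since $d_N$ is nonincreasing by definition, we have for
large $N$ that
\[
 Nd_N\le m_N\le k_2\sqrt N,\qquad (L-1)Nd_N\ge m_{LN}-m_N\ge\sqrt N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P} for $\abs{a_2}<1$]
By \eqref{eq:T}, $G_N=\max_{0\le n\le N}(c_nU_1+X_n')$, where $U_1$ is
independent of $X'$. If $X_1',\dots,X_N'\le0$, then $G_N^-\ge bU_1^-$. On the
other hand, $G_N^-\le U_1^-$ always holds, and $G_N<0$ forces
$X_1',\dots,X_N'\le U_1^-/b$. Therefore
\begin{equation}\label{eq:sandwich}
 b\,\EE[U_1^-]\,p_N\le d_N\le\EE\big[U_1^-\,p_N(U_1^-/b)\big].
\end{equation}
The first inequality and Lemma~\ref{lem:max} give $p_N\precsim N^{-1/2}$.

For the lower bound, recall that $X_n=sX_{n-1}+S_n$. If $s\ge0$, this shows that
$p_N\ge q_N$, and \eqref{eq:rw} applies. If $s<0$, it shows that
$p_N(x)\le q_N(2x)$ for $x\ge0$. Then \eqref{eq:sandwich} and
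\eqref{eq:uniform} give, for every $M>0$,
\[
 d_N\le Mp_N(M/b)+KN^{-1/2}\,\EE\big[U_1^-(1+2U_1^-/b)1_{\{U_1^->M\}}\big].
\]
As $\EE U_1^2<\infty$, the expectation tends to $0$ as $M\to\infty$. By
Lemma~\ref{lem:max}, we can fix $M$ so that the last term is at most $d_N/2$ for
all large $N$. Then $N^{-1/2}\precsim p_N(M/b)$, and \eqref{eq:barrier}
completes the proof.
\end{proof}

\subsection{The case $(a_1,a_2)=(0,1)$}
Here $X_n=X_{n-2}+Y_n$, so the odd and the even terms form independent random
walks. By \eqref{eq:rw},
$p_N=q_{\lceil N/2\rceil}q_{\lfloor N/2\rfloor}\sim2c^2N^{-1}$. This proves the
rest of Theorem~\ref{thm:P}.

\subsection{The Gaussian integrated random walk}\label{sec:irw}
The following result and the method of its proof are due to \citet{DDG}. It is
only needed for Theorem~\ref{thm:G}.

\begin{prop}\label{prop:irw}
If $(a_1,a_2)=(2,-1)$ and $Y_1$ is centered Gaussian, then $p_N\asymp N^{-1/4}$.
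\end{prop}

\begin{proof}
Now $X_n=S_1+\dots+S_n$ and $c_n=n+1$. Set $\Psi(x):=\PP(Y_1>x)$ and
$H_n:=\max_{0\le i<n}X_i/(i+1)\ge0$. Then $\PP(H_n=0)\ge p_n$, and
$p_n=\EE\Psi(H_n)$ by \eqref{eq:first} and symmetry.

Let $I_k$ be the set of $v\in\mathbb{R}$ for which $k$ maximizes $X_n-vn$ over
$0\le n\le N$. These intervals cover $\mathbb{R}$, and any two share at most one
point. The complement of $I_0\cup I_N$ contains every $v$ with $S_N<v<S_1$ and
no $v$ with $\abs v>\max_{n\le N}\abs{S_n}$. Hence the lengths satisfy
$\sum_{k=1}^{N-1}\EE\abs{I_k}\asymp\sqrt N$.

For $0<k<N$, we have $v\in I_k$ if and only if
\[
 \max_{k<j\le N}\frac{X_j-X_k}{j-k}\le v\le\min_{0\le j<k}\frac{X_k-X_j}{k-j}.
\]
The left side is $S_{k+1}+H'$, where $H'$ is $H_{N-k}$ computed from
$Y_{k+2},\dots,Y_N$. The right side is $S_k-H''$, where $H''$ is $H_k$ computed
from $Y_k,Y_{k-1},\dots,Y_2$. Thus $\abs{I_k}=(-Y_{k+1}-H'-H'')^+$ with three
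independent terms, and
\[
 \EE\abs{I_k}=\EE\int_0^\infty\Psi(x+H'+H'')\,dx.
\]
The event $H'=H''=0$ contributes at least $\EE[Y_1^+]\,p_kp_{N-k}$. Since the
Gaussian tail is log-concave, $\Psi(x+y)\le2\Psi(x)\Psi(y)$ for $x,y\ge0$, so
the whole expression is at most $4\,\EE[Y_1^+]\,p_kp_{N-k}$. It follows that
\[
 \sum_{k=1}^{N-1}p_kp_{N-k}\asymp\sqrt N.
\]
By monotonicity, $(N-1)p_N^2\precsim\sqrt N$, which is the upper bound. With
$2N$ in place of $N$, we then get
$\sqrt N\precsim p_N\sum_{k=1}^Np_k\precsim p_NN^{3/4}$.
\end{proof}

\section{Survival for all times}\label{sec:pos}
As in Proposition~5.1 of \citet{B}, the idea is that the first innovations
outweigh all later ones. By using the first two innovations together, we can
treat all of $C$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:regions}, $r>1$ and $u:=s/r\in[-1,1]$. Let
$e_j:=c_j/r^j=1+u+\dots+u^j$, with $e_{-1}=0$. We have
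\[
 0\le e_j\le e_{n-1}+e_{n-2},\qquad 0\le j<n.
\]
Indeed, $e_j$ is nondecreasing if $u\ge0$, while
$0\le e_j\le1=e_{n-1}-ue_{n-2}$ if $u<0$.

Choose $\delta>0$ with $\PP(Y_1\le-\delta)>0$. The logarithmic moment gives
$\sum_k\PP(Y_k>r^{k/2})<\infty$, so $\sum_kr^{-k}Y_k^+<\infty$ a.s.\ by the
Borel--Cantelli lemma. By independence, the event
\[
 \{Y_1,\dots,Y_m\le-\delta\}\cap\Big\{\sum_{k>m}r^{-k}Y_k^+\le\delta r^{-2}\Big\}
\]
therefore has positive probability for some $m\ge2$. On this event, for all
$n\ge1$,
\[
 r^{-n}X_n=\sum_{k=1}^ne_{n-k}r^{-k}Y_k
 \le(e_{n-1}+e_{n-2})\Big(-\delta r^{-2}+\sum_{k>m}r^{-k}Y_k^+\Big)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
The ``if'' statements follow from Theorems~\ref{thm:P}--\ref{thm:C} and
Proposition~\ref{prop:irw}. The five sets of parameters partition
$\mathbb{R}^2$ and the five types of behaviour exclude one another, which gives
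the converses.
\end{proof}

\end{document}
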